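\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Tight Bounds on the Iteration Complexity of Learning\\ in Extensive-Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-play in extensive-form games is known to achieve regret that grows only logarithmically with time, but the known bounds are polynomial in the size of the players' strategy spaces. We determine when that dependence is necessary. Consider multiplayer games with $D$ stages and at most $A$ actions per information set. We give uncoupled dynamics that reach an $\eps$-approximate \emph{extensive-form correlated equilibrium}, which is also an $\eps$-approximate \emph{coarse correlated equilibrium}, in $O(D^2\log A/\eps^2)^D$ iterations, regardless of the number of information sets and of players. We then prove unconditional lower bounds for every algorithm that accesses the payoffs through utility vectors. For large $A$, they show that the iteration complexity is $(\log A/\eps)^{\Theta(D)}$.

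When the depth is unrestricted, we show that constant accuracy requires a number of iterations linear in the $\ell_1$-radius of the strategy polytopes, even in two-player zero-sum games. This matches the known upper bound up to a polylogarithmic factor. With logarithmically many players and inverse-polylogarithmic accuracy, the number of iterations must be linear in the number of information sets. Our algorithm runs the stages of the game on nested time scales. Our lower bounds hide a chain of secret keys in the payoffs and force every equilibrium to reach its end.
\end{abstract}

\section{Introduction}

Extensive-form games model sequential interactions under private information. The usual way to solve a large one is \emph{self-play}: each player runs a no-regret algorithm, and every iteration returns one utility vector to each player. Small external regret yields a \emph{coarse correlated equilibrium (CCE)}, and hence a Nash equilibrium in two-player zero-sum games~\cite{ZJBP07}. Small \emph{trigger regret} yields an \emph{extensive-form correlated equilibrium (EFCE)}~\cite{vSF08,FCMG22}.

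The dependence of regret on the number of iterations $T$ is now well understood. In normal-form games with $n$ players and $A$ actions, self-play achieves external regret $O(n\log A\log^4T)$~\cite{DFG21}, and recent algorithms remove $T$ altogether~\cite{LFO26,ALM26}. In extensive-form games, Farina, Lee, Luo and Kroer~\cite{FLLK22} obtained external regret $O(n\|\cQ\|_1\log A\log^4T)$, where $\|\cQ\|_1$ is the largest $\ell_1$-norm of a sequence-form strategy. Anagnostides, Farina and Sandholm~\cite{AFS23} obtained trigger regret $O(\log T)$, with a factor polynomial in the size of the game.

The two settings differ sharply in their dependence on the game. The normal-form bound becomes informative after polylogarithmically many iterations. The extensive-form bounds say nothing until $T$ exceeds $\|\cQ\|_1$, which can be comparable to the number of information sets. The authors of~\cite{AFS23} single out this dependence as a direction for further work. We therefore ask:
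\begin{quote}\centering
\emph{How many iterations does self-play need in an extensive-form game,\\ and which parameters of the game determine that number?}
\end{quote}
Against an adversary, a polynomial dependence is unavoidable~\cite{FKF24}. That does not answer the question, since self-play escapes adversarial lower bounds in its dependence on $T$. The lower bounds known for self-play~\cite{AKSZ24,PR24b} rest on complexity assumptions, are subpolynomial, and do not apply to two-player zero-sum games. On the positive side, bounds free of the number of information sets are known for Bayesian games, which have a single stage~\cite{PR24b}.

\subsection{Our Contributions}

Our main result is that, in games with few stages, the depth governs the iteration complexity and the number of information sets is irrelevant.

\begin{theorem}[Informal; precise version in Theorem~\ref{thm:main}]\label{thm:intro-depth}
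In multiplayer games with $D$ stages and at most $A$ actions per information set, uncoupled dynamics can bring the average external and trigger regret of all players below $\eps$ in $(\log A/\eps)^{O(D)}$ iterations. For large $A$, every algorithm needs $(\log A/\eps)^{\Omega(D)}$ iterations.
\end{theorem}

For bounded depth and constant $\eps$, the upper bound improves exponentially on the dependence on the game in~\cite{FLLK22,AFS23}. The lower bound allows centralized, randomized and computationally unbounded algorithms, which receive exact utility vectors and may output any distribution. Its $(\log A)^{\Omega(D)}$ part holds at constant accuracy in two-player zero-sum games. Its $\eps^{-\Omega(D)}$ part uses a number of players polynomial in $1/\eps$.

In deep games, the same constructions show that the known dependence on the size of the strategy spaces cannot be improved.

\begin{theorem}[Informal; precise version in Section~\ref{sec:lower}]\label{thm:intro-size}
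Every algorithm needs $\Omega(\|\cQ\|_1)$ iterations to reach constant accuracy in two-player zero-sum games. In games with $X$ information sets per player and $O(\log X)$ players, every algorithm needs $\Omega(X)$ iterations to reach accuracy $\Theta(1/\log^2X)$.
\end{theorem}

The first statement covers counterfactual regret minimization (CFR), its variants, and all other first-order methods. It matches the $O(\|\cQ\|_1\log A/\eps)$ bound of~\cite{FLLK22} at constant $\eps$, up to the factor $\log A$, which is polylogarithmic in $\|\cQ\|_1$ in our instances.

A further consequence is that fast rates and a mild dependence on the game are incompatible. Any regret bound that is polynomial in the number of players and polylogarithmic in the size of the tree must grow as $T^{1-O(1/D)}$ (Corollary~\ref{cor:tradeoffs}). Our dynamics attain $T^{1-1/(2D)}$.

\paragraph{Overview of our techniques}
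An adversary hurts a learner by moving the play to fresh information sets. In self-play, however, the probability of reaching an information set depends only on decisions at earlier stages. We freeze those decisions while a later stage learns. Each local regret is then proportional to a fixed reach probability, and the reach probabilities within a stage sum to at most one.

For the lower bounds we hide a sequence of random keys in the payoffs. Gaussian noise ensures that each iteration reveals at most one new key. The difficulty is to force an approximate equilibrium to contain the last key, because a solver can spread its errors thinly along the sequence. We prevent this with a search over $D$ stages, in which one player records keys and another compares short fingerprints of them. The outcomes of the comparisons steer the play to a place where a correct key is followed by a wrong one. The fingerprints are long enough to guide the search, and too short to let utility vectors expose the keys.

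\subsection{Further Related Work}

Peng and Rubinstein~\cite{PR24b}, building on~\cite{FGK23,AKSZ24}, show under a quasi-polynomial hardness assumption for PPAD that polynomial-time learners need $2^{\log^{1-o(1)}N}$ iterations to reach a CCE in games with $N$ nodes. As a function of $N$ alone this is larger than our bounds, whose trees are quasi-polynomial in the number of iterations. Our bounds are unconditional, are tight in $\|\cQ\|_1$ and in the order of the exponent $D$, and do not require the output to be the average of the iterates. Adversarial regret in extensive-form games is characterized in~\cite{FKF24,SFRJF26}. First-order lower bounds for matrix games appear in~\cite{HSEK23,KS25}. Other recent work studies faster rates for linear deviations~\cite{PM26} and the hardness of correlated equilibria with unrestricted deviations~\cite{ADF26}.

We borrow several ideas. The nested schedule comes from the swap-regret algorithms of~\cite{DDFG24,PR24a}, where it separates copies of one learner; here it separates the stages of a game. The decomposition into local regrets follows~\cite{ZJBP07,Mor21}, and the local learners follow~\cite{CL06,GGM08}. Locating a faulty step by bisection is the classical device of refereed games~\cite{FK97}. Instances that reveal one secret per query go back to~\cite{NY83}, and our treatment of exact products with a noisy matrix follows the approach of~\cite{SER18}.

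\section{Preliminaries}

\paragraph{Notation} We write $[k]=\{1,\dots,k\}$, and $R^+$ for the coordinatewise positive part of a vector $R$. Constants hidden by asymptotic notation are absolute unless stated otherwise.

\subsection{Multistage Extensive-Form Games}

A \emph{$D$-stage game} has $n$ players. In each stage, chance first draws an outcome from a distribution that may depend on the history. Each player then receives an observation, which is a function of the history and that outcome and which says whether the player must move. The players who must move choose their actions simultaneously. At a terminal history $z\in\cZ$, player $i$ receives $u_i(z)\in[-1,1]$. This model covers the perfect-recall games that can be timed with $D$ time steps~\cite{JSC16}.

An \emph{information set} $I$ of a player consists of its observations and actions up to a point where it must move. It determines a stage and an action set $\mathcal A_I$, with $|\mathcal A_I|\le A$ and $A\ge2$. We let $X$ be the largest number of information sets of a player.

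A \emph{sequence} is a pair $(I,a)$ or the empty sequence. A behavioral strategy $b_i$ has a \emph{sequence form} $x_i$, where $x_i[\sigma]$ is the product of the probabilities of the player's own actions up to and including $\sigma$. We let $\|\cQ\|_1$ be the largest $\ell_1$-norm of a sequence-form strategy of any player. It equals one plus the largest number of its own information sets that a pure strategy leaves reachable.

\subsection{Regret and the Query Model}

In iteration $t$, each player $i$ chooses $x_i^{(t)}$ and observes its \emph{utility vector}
\[
u_i^{(t)}[\sigma]=\sum_{z:\,\sigma_i(z)=\sigma}u_i(z)\,\pi_c(z)\prod_{j\ne i}x_j^{(t)}[\sigma_j(z)].
\]
Here $\sigma_i(z)$ is the last sequence of $i$ in $z$, and $\pi_c(z)$ is the product of the chance probabilities. Dynamics are \emph{uncoupled} if each player uses only its own information sets and their stages, its own utility vectors, and the parameters $A,D,T$ and the target accuracy.

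Think of a pure strategy drawn from $b_i^{(t)}$, independently across information sets, as a list of recommendations. An \emph{external deviation} ignores them and plays a fixed pure strategy. A \emph{trigger deviation} follows them, unless a given action $a$ is recommended at a given information set $I$; in that case it plays a fixed continuation strategy from $I$ on. The \emph{external} or \emph{trigger regret} of a player is the largest total gain in expected utility, over $T$ iterations, from one deviation of that kind. This is the definition used in~\cite{FCMG22,AFS23}. The regret \emph{of the dynamics} is the maximum of zero and the players' regrets.

A distribution over pure strategy profiles is an \emph{$\eps$-CCE} if no player gains more than $\eps$ from an external deviation. It is an \emph{$\eps$-EFCE} if the same holds for trigger deviations. Regret at most $\eps T$ makes the average distribution of play an $\eps$-equilibrium of the corresponding kind. We call the first stage \emph{idle} if each player has one information set with one action in it. In that case every external deviation is a trigger deviation, so lower bounds for external regret apply to trigger regret too.

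For the lower bounds we allow any randomized algorithm that knows the game except for its payoffs, which are real numbers. A \emph{query} is a strategy profile, and the answer is the exact utility vector of every player. The algorithm \emph{finds an $\eps$-CCE} if, for every admissible choice of payoffs, it outputs one with probability at least $2/3$. By Markov's inequality, dynamics with expected external regret at most $\eps T/3$ find an $\eps$-CCE with $T$ queries.

\section{Learning at a Rate Independent of the Size of the Game}\label{sec:upper}

This section describes our dynamics and their guarantee. Proofs are in Appendix~\ref{app:upper}.

\subsection{The Algorithm}

For each information set $I$, fix a family $\Phi_I$ of maps $\mathcal A_I\to\mathcal A_I$, and let $F\ge3$ bound the size of every family. The \emph{default} family consists of the identity, the constant maps, and the maps that change a single action. For it we take $F=A^2+2$.

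From its utility vector, a player computes the usual counterfactual values and local regrets in one bottom-up pass:
\begin{align*}
V^{(t)}(I,a)&=u_i^{(t)}[(I,a)]+\sum_{I'}\sum_{a'}b_i^{(t)}(a'\mid I')\,V^{(t)}(I',a'),\\
g_I^{(t)}[\phi]&=\sum_a b_i^{(t)}(a\mid I)\bigl(V^{(t)}(I,\phi(a))-V^{(t)}(I,a)\bigr),\qquad\phi\in\Phi_I.
\end{align*}
In the first line, $I'$ ranges over the information sets of the player that immediately follow $(I,a)$.

Fix an integer $M\ge1$ and put $\ell_h=M^{D-h}$. For stage $h$, divide time into consecutive \emph{steps} of $\ell_h$ iterations, and group them into consecutive \emph{blocks} of $M$ steps. Thus a block of stage $h$ is a step of stage $h-1$.

\medskip\noindent
\fbox{\parbox{0.96\linewidth}{\textbf{Algorithm 1} (at an information set $I$ of stage $h$, with $\rho=2\ln F$).
\begin{enumerate}
\item At the start of each block, set $R_I=0\in\mathbb R^{\Phi_I}$.
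\item At the start of each step, let $\lambda[\phi]$ be proportional to $(R_I^+[\phi])^{\rho-1}$. Throughout the step, play a stationary distribution of the Markov chain on $\mathcal A_I$ that applies a random map $\phi\sim\lambda$. If $R_I^+=0$, play uniformly.
\item At the end of each step, add the average of $g_I^{(t)}$ over the step to $R_I$.
\end{enumerate}}}
\medskip

The dynamics are uncoupled. An iteration costs each player one pass over its information sets and at most one stationary distribution per information set.

\subsection{The Regret Bound}

For an information set $I$ of player $i$, let $w^{(t)}(I)$ be the probability that chance and the other players produce the observations in $I$ when $i$ plays the actions in $I$. If $I$ lies in stage $h$, this probability depends only on strategies at stages before $h$. When all players run Algorithm~1, it therefore has a constant value $w_B(I)$ on each block $B$ of stage $h$. The local regret scales with that value, although the player never observes it.

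\begin{lemma}\label{lem:local}
Suppose that all players run Algorithm~1. Let $I$ lie in stage $h$, and let $B'$ be an initial segment of a block $B$ of stage $h$. For every $\phi\in\Phi_I$,
\[
\sum_{t\in B'}g_I^{(t)}[\phi]\le7\,\ell_h\,w_B(I)\sqrt{M\ln F}.
\]
\end{lemma}

We treat both notions of regret at once. A \emph{sequential deviation} selects a map $\phi\in\Phi_I$ at each information set $I$ it reaches, as a function of $I$ and the recommendations it saw earlier. It then applies $\phi$ to the recommendation at $I$. With the default families, external and trigger deviations are sequential.

\begin{theorem}\label{thm:upper}
If all players of a $D$-stage game run Algorithm~1 for $T\ge M^D$ iterations, no sequential deviation gains more than $14DT\sqrt{(\ln F)/M}$ in total. In particular, with the default families:
\begin{enumerate}
\item for $M=\lfloor T^{1/D}\rfloor$, the external and trigger regret are $O\bigl(D\sqrt{\log A}\;T^{1-1/(2D)}\bigr)$;
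\item for $M=\lceil600D^2\eps^{-2}\ln A\rceil$, the average play after $M^D$ iterations is an $\eps$-CCE and an $\eps$-EFCE.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\Phi_I$ contains all maps, the deviator may react to every recommendation it sees. The bound then holds with $\ln F=A\ln A$, still with no dependence on the number of information sets or players.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

We first show how to hide a chain of keys from exact queries, and then build two games around such a chain. Proofs are in Appendix~\ref{app:lower}. Throughout, $c>0$ is a sufficiently small absolute constant.

\subsection{Hiding a Chain of Keys}

A \emph{key} is a polynomial of degree less than $\kappa$ over the field $\F_q$, so there are $W=q^\kappa$ keys. A \emph{probe} is a pair $(r,y)\in\F_q^2$, and it \emph{matches} the key $z$ if $z(r)=y$. Two distinct keys agree at a uniformly random point with probability at most $\kappa/q$.

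Each \emph{position} $p\in\{0,\dots,L\}$ has a secret key $v_p$. The key $v_0$ is fixed and public, and $v_1,\dots,v_L$ are independent and uniform. A key recorded for position $p$ is \emph{correct} if it equals $v_p$. The payoffs will be read from a noisy matrix that links consecutive secrets.

\begin{lemma}\label{lem:mask}
Let $L,P\ge1$ and $0<\eps\le1$. Let $S=S_0+\dots+S_L$ be a matrix with $E$ entries. Suppose that $S_p$ is a function of $v_p$ and, if $p<L$, of $v_{p+1}$, and that it has at most two nonzero entries, each $\pm1$. Suppose that each column has a fixed key as its label, and that the nonzero entries of $S_p$ lie in columns labeled $v_p$. Put
\[
H=S+\tau G,\qquad\tau=\eps/\sqrt{2\ln(200E)},
\]
where $G$ has independent standard Gaussian entries.

Consider an algorithm that runs for fewer than $L$ rounds. In each round it chooses $P$ vectors $y$ at once and receives the products $Hy$. If the rows satisfy the same labeling condition as the columns, it may also request $P$ products $x^\top H$ in each round. If
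\begin{equation}\label{eq:W}
W\ge10^4L^4P\ln(200E)/\eps^2,
\end{equation}
then it outputs $v_L$ with probability at most $1/10$. Moreover, with probability at least $0.99$, all entries of $H-S$ have absolute value at most $\eps$.
\end{lemma}

In both games below, the \emph{ideal game} is the one obtained by using $S$ in place of $H$.

\subsection{Two-Player Zero-Sum Games}\label{sec:zs}

\begin{theorem}\label{thm:zs}
For all integers $K\ge2$ and $d\ge1$ there is a two-player game tree with $d+2$ stages, the first of them idle, such that
\[
\|\cQ\|_1\le2K^d+1,\qquad\log A=O(K^2d\log(Kd)),\qquad\log|\cZ|=O(K^2d^2\log(Kd)),
\]
and finding a $c$-CCE of a zero-sum game on this tree requires at least $K^d$ queries.
\end{theorem}

An approximate Nash equilibrium is an approximate CCE, so the bound applies to Nash equilibria as well.

\paragraph{The construction}
Let $L=K^d$, and call the players Alice and Bob. The game maintains an interval of positions, initially $[0,L]$, with a key $z_p$ on record for each endpoint $p$. We set $z_0=v_0$, and Alice chooses $z_L$ as part of her first nonidle move.

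After the idle stage come $d$ \emph{levels}, each taking one stage. At each level, let $p_0<\dots<p_K$ divide the current interval into $K$ equal parts. Alice records keys $z_{p_1},\dots,z_{p_{K-1}}$. Simultaneously, Bob chooses $r,y_1,\dots,y_{K-1}\in\F_q$. Let $i\in\{0,\dots,K-1\}$ be the largest index such that $(r,y_j)$ matches $z_{p_j}$ for all $1\le j\le i$. Both players observe $i$ and nothing else, and the interval becomes $[p_i,p_{i+1}]$.

After the last level the interval is some $[s,s+1]$, and in the final stage Bob chooses a key $w$. He receives from Alice
\[
H[(s,z_s,*),(s,w)]+H[(s,z_s,z_{s+1}),(s,w)].
\]
The rows of $H$ are triples $(p,z,z')$, where $0\le p<L$, $z$ is a key, and $z'$ is a key or the symbol $*$. Its columns are pairs $(p,w)$. For $p<L$, the matrix $S_p$ has $+1$ in row $(p,v_p,*)$ and $-1$ in row $(p,v_p,v_{p+1})$, both in column $(p,v_p)$. We set $S_L=0$. Bob's ideal payoff is therefore
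\[
\ind\{w=z_s=v_s\}\cdot\ind\{z_{s+1}\ne v_{s+1}\}.
\]
Alice is safe if she records only correct keys. If her key for position $L$ is wrong, Bob can use his probes to locate a correct key followed by a wrong one.

\subsection{Multiplayer Games}\label{sec:multi}

The preceding construction needs many actions to make $K$ large. We now distribute the keys among different players instead. The resulting game is general-sum, so a player who deviates might be punished later in the play. To rule this out, we reward a correct key only in a branch where that key has no influence on the play.

\begin{theorem}\label{thm:multi}
For all integers $K\ge2$ and $d\ge1$ there is a game tree with $n=2d(K-1)$ players and $d+1$ stages, the first of them idle, such that
\[
X\le K^{d-1}+1,\qquad A\le K^{O(d)},\qquad\log|\cZ|=O(nd\log K),
\]
and finding a $(c/n^2)$-CCE of a game on this tree requires at least $K^d-1$ queries.
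\end{theorem}

\paragraph{The construction}
Let $m=d(K-1)$ and $L=K^d-1$, and write positions with $d$ digits in base $K$. Each \emph{pair} $(h,k)\in[d]\times[K-1]$ consists of two players, a \emph{holder} and a \emph{checker}. At the outset chance secretly selects \emph{no test} with probability $1/2$, and otherwise selects a uniformly random pair to be \emph{tested}.

After the idle stage, levels $h=1,\dots,d$ produce digits $i_1,\dots,i_d$, with one stage per level. The players of level $h$ observe only $i_1,\dots,i_{h-1}$. Pair $(h,k)$ is \emph{assigned} the position
\[
p=(i_1,\dots,i_{h-1},k,0,\dots,0).
\]
Its holder records a key $z_p$, and its checker simultaneously chooses a probe for that key. If a pair $(h,k)$ is tested, then $i_h=k-1$. If no pair of level $h$ is tested, then $i_h$ is the largest $i\in\{0,\dots,K-1\}$ such that the probes of pairs $(h,1),\dots,(h,i)$ all match.

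Let $s=(i_1,\dots,i_d)$ be the final position. If $s\ne0$, a key $z_s$ was recorded by the pair given by the last nonzero digit of $s$. We set $z_0=v_0$. The players of a pair assigned position $p$ are paid as follows.
\begin{itemize}
\item The holder receives $H[z_p,(s,z_s)]$ if its pair is tested and $s=p-1$. Otherwise it receives zero.
\item If there is no test, the checker receives $H[*,(p,z_p)]$ when its probe matches and $1-H[*,(p,z_p)]$ when it does not. Under a test it receives zero.
\end{itemize}
The rows of $H$ are the keys and the symbol $*$, and its columns are pairs $(p,w)$ of a position and a key. The matrix $S_p$ has a $1$ in row $*$ and, if $p<L$, a $1$ in row $v_{p+1}$, both in column $(p,v_p)$. In the ideal game, a tested holder is thus paid when $s=p-1$ and both $z_s$ and $z_p$ are correct. A checker is paid when its probe is \emph{accurate}, meaning that it matches if and only if the key is correct.

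\subsection{Putting Everything Together}

Let $T^\star(A,D,\eps)$ be the least $T$ for which some uncoupled dynamics have expected trigger regret at most $\eps T$ in every $D$-stage game with at most $A$ actions per information set.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps_0>0$ such that, whenever $\eps\le\eps_0$, $A\ge\eps^{-D}$ and $3\le D\le\sqrt{\log A}$,
\[
T^\star(A,D,\eps)=\left(\frac{\log A}{\eps}\right)^{\Theta(D)}.
\]
The same holds for external regret, and for the number of queries needed to find an $\eps$-CCE.
\end{theorem}

The constructions also constrain the form of any regret bound for self-play.

\begin{corollary}\label{cor:tradeoffs}
The following statements hold for the expected external regret, and for the expected trigger regret, of any dynamics. The exponents $\alpha,\beta,\gamma$ are nonnegative constants.
\begin{enumerate}
\item There are two-player zero-sum games with arbitrarily large $\|\cQ\|_1$ and $\log A=\operatorname{polylog}\|\cQ\|_1$ in which the regret is $\Omega(\|\cQ\|_1)$ at some time $T=\Theta(\|\cQ\|_1)$.
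\item A bound $O\bigl(X^\beta T^\alpha(n\log|\cZ|)^\gamma\bigr)$ that holds in all games requires $\alpha+\beta\ge1$.
\item For fixed $D\ge2$, a bound $O_D\bigl(T^\alpha(n\log|\cZ|)^\gamma\bigr)$ that holds in all $D$-stage games requires $\alpha\ge1-(2\gamma+2)/(D-1)$.
\end{enumerate}
\end{corollary}

In particular, the polynomial factor in the $O(\log T)$ trigger-regret bound of~\cite{AFS23} cannot be replaced by one that is polynomial in $n$ and polylogarithmic in the size of the tree.

\section{Conclusions and Future Research}

We have shown that self-play in multistage games takes $(\log A/\eps)^{\Theta(D)}$ iterations when the number of actions is large. In deep games, the linear dependence of existing methods on $\|\cQ\|_1$ is necessary, even with two players and zero-sum payoffs.

Three questions remain. First, our $\eps^{-\Omega(D)}$ bound uses a growing number of players, and we do not determine the dependence on $\eps$ in general-sum games with a fixed number of players. Second, as a function of the number of leaves alone, Theorem~\ref{thm:zs} gives only $2^{\Omega(\sqrt{\log|\cZ|/\log\log|\cZ|})}$ queries, and it would be interesting to know whether the right answer is polynomial in $|\cZ|$. Third, Algorithm~1 relies on a common order of stages, so it does not cover shallow games that cannot be timed with few steps.

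\appendix

\section{Omitted Proofs from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $w=w_B(I)$. The value $V^{(t)}(I,a)$ equals $w^{(t)}(I)$ times the expected payoff conditional on reaching $I$, playing $a$, and following $b_i^{(t)}$ afterwards. Hence $|g_I^{(t)}[\phi]|\le2w$ throughout $B$.

Let $\bar g$ be the average of $g_I^{(t)}$ over one step. The strategy at $I$ is constant during the step and is stationary for $\lambda$, so $\sum_\phi\lambda[\phi]\,\bar g[\phi]=0$ whenever $R_I^+\ne0$.

For $\rho\ge2$, the potential $\Psi(R)=\|R^+\|_\rho^2$ satisfies
\[
\Psi(R+\bar g)\le\Psi(R)+\langle\nabla\Psi(R),\bar g\rangle+(\rho-1)\|\bar g\|_\rho^2;
\]
see~\cite[proof of Corollary~2.1]{CL06}. The gradient at $R_I$ is zero or proportional to $\lambda$, so the inner product vanishes. Also $\|\bar g\|_\rho^2\le4w^2F^{2/\rho}=4ew^2$. After at most $M$ complete steps we therefore have
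\[
\max_\phi R_I[\phi]\le w\sqrt{4e\rho M}\le5w\sqrt{M\ln F}.
\]
The complete steps in $B'$ contribute $\ell_hR_I[\phi]$ to the sum in the lemma. An incomplete last step contributes at most $2w\ell_h\le2w\ell_h\sqrt{M\ln F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a player and a sequential deviation. Let $U_h^{(t)}$ be the player's expected utility in iteration $t$ when it uses the deviation in stages $1,\dots,h$ and follows the recommendations afterwards. The gain of the deviation in that iteration is $U_D^{(t)}-U_0^{(t)}$.

For $I$ in stage $h$, let $\pi^{(t)}(I,\phi)$ be the probability that the deviator plays its own actions leading to $I$ and selects $\phi$ there. The probability is over the recommendations at the player's information sets preceding $I$. These are independent of chance, of the other players, and of the recommendations at $I$ and below. Consequently
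\[
U_h^{(t)}-U_{h-1}^{(t)}=\sum_{I\text{ in stage }h}\ \sum_{\phi\in\Phi_I}\pi^{(t)}(I,\phi)\,g_I^{(t)}[\phi].
\]
The number $\pi^{(t)}(I,\phi)$ depends only on the player's strategies at stages before $h$. It thus has a constant value $\pi_B(I,\phi)$ on each block $B$ of stage $h$. Moreover, $\pi_B(I,\phi)w_B(I)$ is the probability that the deviator reaches $I$ and selects $\phi$. These events are disjoint, so
\[
\sum_{I\text{ in stage }h}\ \sum_{\phi\in\Phi_I}\pi_B(I,\phi)\,w_B(I)\le1.
\]
By Lemma~\ref{lem:local}, each block contributes at most $7\ell_h\sqrt{M\ln F}$ to $\sum_{t\le T}(U_h^{(t)}-U_{h-1}^{(t)})$. Since $T\ge M^D\ge M\ell_h$, at most $2T/(M\ell_h)$ blocks meet $[T]$. Summing over blocks and stages gives the bound $14DT\sqrt{(\ln F)/M}$.

An external deviation selects a constant map everywhere. A trigger deviation for $(I,a)$ selects at $I$ the map that changes only $a$. Below $I$ it selects constant maps if $a$ was recommended at $I$, and in all other cases it selects the identity. Both are therefore sequential for the default families. The two final claims follow from $\lfloor T^{1/D}\rfloor\ge T^{1/D}/2$ and $\ln(A^2+2)\le3\ln A$.
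\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Hiding the Keys}

\begin{proof}[Proof of Lemma~\ref{lem:mask}]
The last claim follows from a union bound, since $2E\exp(-\eps^2/(2\tau^2))=0.01$.

For the first claim, we may assume that the algorithm is deterministic. Let $\mathcal X_k$ and $\mathcal Y_k$ be the spans of the left and right vectors used in rounds $1,\dots,k$. Each has dimension at most $kP$, and $\mathcal X_k=\{0\}$ if left products are not allowed.

Equip matrices with the Frobenius inner product, and let $\Pi$ denote orthogonal projection. The products in the first $k$ rounds carry the same information as $\Pi_{\mathcal U_k}H$, where $\mathcal U_k$ is spanned by the matrices $xy^\top$ with $x\in\mathcal X_k$ or $y\in\mathcal Y_k$. Let $\mathcal V_k$ be the orthogonal complement of $\mathcal U_{k-1}$ in $\mathcal U_k$, with $\mathcal U_0=\{0\}$. This space is determined by the earlier observations and is orthogonal to everything observed so far. Hence, conditional on the secrets and the earlier observations, the new observation $\Pi_{\mathcal V_k}H$ is Gaussian on $\mathcal V_k$, with mean $\Pi_{\mathcal V_k}S$ and covariance $\tau^2$ times the identity.

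Define a \emph{truncated experiment} by replacing this mean with $\Pi_{\mathcal V_k}(S_0+\dots+S_{k-1})$ in round $k$. By induction, its first $k$ observations are independent of $v_{k+1},\dots,v_L$. This has two consequences in the truncated experiment. The output equals $v_L$ with probability at most $1/W$. And the spaces $\mathcal X_k,\mathcal Y_k$, which are chosen before the $k$th observation, are independent of $v_k,\dots,v_L$.

For any row $a$ and column $b$,
\[
\|\Pi_{\mathcal V_k}(e_ae_b^\top)\|^2\le\|\Pi_{\mathcal U_k}(e_ae_b^\top)\|^2\le\|\Pi_{\mathcal X_k}e_a\|^2+\|\Pi_{\mathcal Y_k}e_b\|^2.
\]
Let $(a,b)$ be a nonzero entry of $S_p$ with $p\ge k$. Column $b$ is labeled $v_p$. So, in the truncated experiment and conditional on $\mathcal Y_k$, it equals any fixed column with probability at most $1/W$. Since $\sum_b\|\Pi_{\mathcal Y_k}e_b\|^2=\dim\mathcal Y_k$, we get $\E\|\Pi_{\mathcal Y_k}e_b\|^2\le LP/W$. The same bound holds for rows, trivially so when left products are not allowed.

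There are at most $2(L+1)\le4L$ such entries. By the Cauchy--Schwarz inequality,
\[
\E\Bigl\|\Pi_{\mathcal V_k}\sum_{p\ge k}S_p\Bigr\|^2\le(4L)^2\cdot\frac{2LP}{W}.
\]
Now compare the joint laws of the secrets and observations in the two experiments. By the chain rule, the Kullback--Leibler divergence of the truncated law from the real one is at most
\[
L\cdot\frac{32L^3P}{2\tau^2W}=\frac{32L^4P\ln(200E)}{\eps^2W}\le0.0032.
\]
Pinsker's inequality bounds their total variation distance by $0.04$. The real success probability is therefore at most $1/W+0.04<1/10$.
\end{proof}

In both constructions, each payoff depends on at most two entries of $H$, with coefficients $\pm1$. On the event that all entries of $H-S$ are at most $\eps$ in absolute value, every $\eps$-CCE is therefore a $5\eps$-CCE of the ideal game. On that event the payoffs lie in $[-2,2]$, and halving them affects only the constant $c$. To prove that finding an $\eps$-CCE requires $L$ queries, it suffices to check three facts.
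\begin{enumerate}
\item[(a)] Each query can be answered from one round of products as in Lemma~\ref{lem:mask}.
\item[(b)] Inequality~\eqref{eq:W} holds.
\item[(c)] In a pure profile drawn from any $5\eps$-CCE of the ideal game, a designated action specifies the key $v_L$ with probability at least $0.9$.
\end{enumerate}
Indeed, suppose that an algorithm finds an $\eps$-CCE with fewer than $L$ queries. Simulate it by (a), draw a profile from its output, and return the designated key. This yields $v_L$ with probability at least $0.99\cdot\frac23\cdot0.9>1/10$, contradicting Lemma~\ref{lem:mask}.

\subsection{The Zero-Sum Construction}

\begin{proof}[Proof of Theorem~\ref{thm:zs}]
Let $\eps=1/200$ and $\kappa=C_0Kd$, where $C_0$ is a large absolute integer. Let $q$ be the least power of two that is at least $100Kd\kappa$.

\emph{Size.} Each player has at most $W^K$ actions at an information set, so $\log A=O(K\kappa\log q)=O(K^2d\log(Kd))$. The bound on $\log|\cZ|$ follows. The only observations are the $d$ digits $i$. A pure strategy thus leaves at most $1+\sum_{h=0}^dK^h\le2K^d$ information sets reachable, which gives the bound on $\|\cQ\|_1$.

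\emph{Fact (a).} Label each row $(p,z,z')$ by $z$ and each column $(p,w)$ by $w$. Both rows and columns satisfy the labeling condition. Bob has at most $P=q^{2Kd}$ information sets in the final stage. Each such set $J$ determines his probes, the digits, and the final position $s$.

Given a query, let $y_J$ be the vector whose entry at column $(s,w)$ is the weight of Bob's sequence $(J,w)$, with all other entries zero. A terminal sequence of Alice, together with a compatible $J$, determines the two rows in the payoff. Her utility vector is therefore a known linear function of the products $Hy_J$.

Let $x_J$ be the sum, over Alice's terminal sequences compatible with $J$, of the weight of the sequence times $e_{(s,z_s,*)}+e_{(s,z_s,z_{s+1})}$. Bob's utility at $(J,w)$ is entry $(s,w)$ of $x_J^\top H$.

\emph{Fact (b).} We have $L\le q^d$, $P=q^{2Kd}$ and $E\le W^6$. The right side of~\eqref{eq:W} is thus $O(q^{4Kd}\ln W)$. This is at most $W=q^{C_0Kd}$ when $C_0$ is large enough.

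\emph{Fact (c).} Let $\mu$ be a $(1/40)$-CCE of the ideal game. If Alice deviates to recording only correct keys, both players receive zero. Hence Bob's expected payoff under $\mu$ is at most $1/40$.

Consider the following randomized deviation of Bob, which may depend on the secrets. At each level he draws $r$ uniformly and sets $y_j=v_{p_j}(r)$. At the end he plays $w=v_s$.

Under this deviation a correct key always matches. Alice's keys at a level are independent of that level's $r$, so each wrong key matches with probability at most $\kappa/q$. With probability at least $1-dK\kappa/q\ge0.99$, no wrong key matches at any level.

Suppose that this event holds and that $z_L\ne v_L$. We claim that the left endpoint of the current interval always has a correct key and the right endpoint a wrong one. This is true initially. At each level, the new left endpoint either is the old one or has a key that matched. The new right endpoint either is the old one or has a key that did not match. The claim follows, and Bob receives $1$.

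His payoffs are nonnegative, so the deviation earns at least $\Pr_\mu[z_L\ne v_L]-0.01$. It gains at most $1/40$, so
\[
\Pr_\mu[z_L\ne v_L]\le\frac2{40}+0.01<0.1.
\]
Thus Alice's first nonidle action specifies $v_L$ with probability at least $0.9$.
\end{proof}

\subsection{The Multiplayer Construction}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\eps=10^{-3}/m^2$, and let $C_0$ be a large absolute integer. Let $q$ be the least power of two that is at least $100C_0m^2$, and let $\kappa$ be the least integer with $q^\kappa\ge(L+1)^{C_0}$.

Note that $\log_2(L+1)\le m\le L$. It follows that $\kappa\le C_0m$, and so $m\kappa/q\le0.01$. It also follows that $q=O(L^2)$ and $W\le q(L+1)^{C_0}=K^{O(d)}$.

\emph{Size.} A player of level $h$ has $K^{h-1}$ information sets besides the idle one, and at most $\max\{W,q^2\}$ actions at each. The bounds on $X$, $A$ and $|\cZ|$ follow.

\emph{Fact (a).} Label column $(p,w)$ by $w$. We use only right products. Each position $p\ge1$ corresponds to one information set of a holder and one of a checker.

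Consider the holder's information set for $p$. When its pair is tested, its key affects no digit. Let $y$ be the vector whose entry at $(p-1,w)$ is the probability that this pair is tested, that $s=p-1$, and that $z_s=w$. All other entries are zero. This vector is determined by the query and does not depend on the holder's action. The holder's utility for the key $z$ is entry $z$ of $Hy$.

For the checker at $p$ and a fixed probe, the utility is a known constant plus a known linear combination of the entries $H[*,(p,w)]$. It can be read from one product. In total, $P=2Lq^2$ products suffice.

\emph{Fact (b).} We have $E\le W^4$ and $m\le L$. The right side of~\eqref{eq:W} is thus $O(C_0^2L^{13}\ln W)$, with an implied constant independent of $C_0$. Since $W\ge(L+1)^{C_0}$, this is at most $W$ when $C_0$ is large enough.

\emph{Fact (c).} Let $\mu$ be a $\delta$-CCE of the ideal game, where $\delta=5\eps=1/(200m^2)$. Draw a pure profile from $\mu$. It determines a play with no test, which we call the \emph{main play}. The probabilities below refer to this draw.

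First consider a checker. Its payoff under $\mu$ is half the probability that its probe is accurate in the main play. It can deviate by using $(r,v_p(r))$ at each position $p$, with $r$ uniform. The deviation changes neither its assigned position nor the key it checks, so it earns at least $(1-\kappa/q)/2$. The checker's probe is therefore inaccurate in the main play with probability at most $\kappa/q+2\delta$.

Let $\mathcal G$ be the event that all probes in the main play are accurate. By a union bound,
\[
\Pr[\mathcal G]\ge1-m\kappa/q-2m\delta\ge0.98.
\]
On $\mathcal G$, the key $z_s$ at the final position of the main play is correct, because either $s=0$ or its probe matched.

Now suppose that $\mathcal G$ holds and $s<L$. Let $h$ be the last level with $i_h<K-1$, and put $k=i_h+1$. Then pair $(h,k)$ is assigned position $s+1$. Its probe did not match, so its key is wrong. Let $\mathcal G_{h,k}$ be the event that this situation occurs with the pair $(h,k)$.

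On $\mathcal G_{h,k}$, the main play already has $i_h=k-1$. Testing $(h,k)$ would therefore produce the same digits, and, since no player observes the test, the same actions. In that test the holder of $(h,k)$ receives $0$, whereas a correct key would earn it $1$.

Let this holder deviate to recording the correct key at all its information sets. It is paid only when tested, and then its key affects no digit and no other player's action. The deviation thus never lowers its payoff. Its pair is tested with probability $1/(2m)$, so the deviation gains at least $\Pr[\mathcal G_{h,k}]/(2m)$. Hence $\Pr[\mathcal G_{h,k}]\le2m\delta$. Summing over the $m$ pairs,
\[
\Pr[\mathcal G\text{ and }s<L]\le2m^2\delta=0.01.
\]
With probability at least $0.97$, the main play therefore ends at $s=L$ with $z_L=v_L$. The designated action is the one that the holder of $(d,K-1)$ takes at its information set for position $L$. Since $n=2m$, the theorem follows.
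\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:upper}, because $D^2\le\log A$.

For the lower bounds, both constructions have an idle first stage. It therefore suffices to bound the number of queries needed to find a $3\eps$-CCE, and a fortiori an $\eps$-CCE. By taking $\eps_0$ small, we may assume that both $1/\eps$ and $A$ are large.

Suppose first that $1/\eps\le(\log A)^2$. Apply Theorem~\ref{thm:zs} with $d=D-2\ge D/3$ and $K=\lfloor(\log A)^{1/5}\rfloor$. The logarithm of the number of actions is $O((\log A)^{9/10}\log\log A)$, which is at most $\log A$. Also $3\eps\le c$. The number of queries is at least $K^d=(\log A)^{\Omega(D)}$. This is $(\log A/\eps)^{\Omega(D)}$, since $\log A/\eps\le(\log A)^3$.

Otherwise $1/\eps>(\log A)^2\ge D^4$. Apply Theorem~\ref{thm:multi} with $d=D-1$ and $K=\lfloor\eps^{-\theta}\rfloor$. Here $\theta\in(0,1/8]$ is an absolute constant, small enough that the number $K^{O(d)}$ of actions is at most $\eps^{-D}\le A$. The number of players satisfies $n\le2DK\le2\eps^{-3/8}$, so $c/n^2\ge c\,\eps^{3/4}/4\ge3\eps$. The number of queries is at least $K^d-1=\eps^{-\Omega(D)}$. This is again $(\log A/\eps)^{\Omega(D)}$, since $\log A/\eps\le\eps^{-3/2}$.
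\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoffs}]
If finding an $\eps$-CCE on a tree requires more than $T$ queries, then any dynamics have expected external regret greater than $\eps T/3$ in some game on that tree. When the first stage is idle, the same holds for trigger regret.

For the first statement, use Theorem~\ref{thm:zs} with $K=2$ and $T=2^d-1$. In that tree $\|\cQ\|_1=\Theta(2^d)$ and $\log A=O(d\log d)$.

For the other two statements, Theorem~\ref{thm:multi} gives regret $\Omega(K^d/n^2)$ at time $T=K^d-2$, once $K^d\ge4$.

Take $K=2$ and let $d\to\infty$. Then $X\le2^d$, while $n$ and $\log|\cZ|$ are polynomial in $d$. The assumed bound gives $2^{d(\alpha+\beta)}\ge2^d/d^{O(1)}$, so $\alpha+\beta\ge1$.

Finally, fix $d=D-1$ and let $K\to\infty$. Then $n=O_D(K)$ and $n\log|\cZ|\le K^{2+o(1)}$. The assumed bound gives $K^{d\alpha+2\gamma+o(1)}\ge K^{d-2}$, so $\alpha\ge1-(2\gamma+2)/d$.
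\end{proof}

\end{document}
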